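\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Heat}{\mathbf H}
\newcommand{\Oi}{O(r^\infty)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Generic regularity for the Stefan problem: a short proof]
{A short proof of generic regularity in time\\ for the Stefan problem in 4+1 dimensions}
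\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of G.~Colombo's theorem that a solution of the Stefan problem in $\R^{4+1}$ has a smooth free boundary at almost every time. We show that the melting time is semiconcave, so that the times of two singular points differ by at most a multiple of the square of their distance. In the maximal stratum we improve the square to a cube. An elementary Sard-type lemma then gives the theorem. Only the classical regularity theory of the problem is assumed.
\end{abstract}
\maketitle

\section{Introduction}
In the one-phase Stefan problem, the time integral $u$ of the temperature of the water around a melting body of ice solves locally (see \cite{Duvaut})
\begin{equation}\label{eq:SP}
\begin{cases}
(\Delta-\partial_t)u=\chi_{\{u>0\}}&\text{in }\Omega\times(0,T),\\
u\ge0,\quad\partial_tu\ge0&\text{in }\Omega\times(0,T),\\
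\partial_tu>0&\text{in }\{u>0\},
\end{cases}\qquad\Omega\subset\R^n\text{ open}.
\end{equation}
By \cite{Caf77,KN}, the free boundary $\partial\{u>0\}$ is smooth away from a closed set $\Sigma$ of singular points. At $(x_0,t_0)\in\Sigma$ the solution has a unique blow-up $p_{2,x_0,t_0}$, a nonnegative quadratic form in $x$ \cite{Blanchet,LM}. We write $\Sigma_k$ for the set of singular points at which $\{p_{2,x_0,t_0}=0\}$ has dimension $k$, and call $\Sigma_{n-1}$ the maximal stratum.

Figalli, Ros-Oton and Serra \cite{FRS} proved that for $n\le3$ almost no time carries a singular point. Their dimension bounds are critical when $n=4$, and this case was settled by G.~Colombo \cite{Col}. The purpose of this paper is to give a simpler proof of his theorem.

\begin{teo}[{\cite[Theorem 1.1]{Col}}]\label{teo:main}
Suppose that $\Omega\subset\R^4$ and that $u\in L^\infty(\Omega\times(0,T))$ solves \eqref{eq:SP}. Then the set of singular times
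\[
\cS\coloneqq\{t\in(0,T):(x,t)\in\Sigma\text{ for some }x\in\Omega\}
\]
satisfies $\cH^1(\cS)=0$. Hence, at almost every time, the free boundary is a $C^\infty$ hypersurface of $\R^4$.
\end{teo}

We deduce it from two ``cleaning'' estimates, which hold for every $n\ge2$.

\begin{teo}\label{teo:cleaning}
Let $u$ be a bounded solution of \eqref{eq:SP}. Each free boundary point has a neighbourhood $\cN$ with the following properties.
\begin{enumerate}[label=\roman*)]
\item There is $C$ such that $|t_1-t_0|\le C|x_1-x_0|^2$ for all $(x_0,t_0),(x_1,t_1)\in\Sigma\cap\cN$.
\item The set $\Sigma_{n-1}\cap\cN$ is a countable union of sets, on each of which $|t_1-t_0|\le C|x_1-x_0|^3$, with $C$ depending on the set.
\end{enumerate}
\end{teo}

The proof in \cite{Col} rests on the second blow-up analysis, the barriers and the $C^\infty$ expansion of \cite{FRS}. To these it adds a frequency gap, an epiperimetric inequality and a stratification of $\Sigma_{n-1}$ by order of vanishing. Here we use no result of \cite{FRS} or \cite{Col}: the only fact about \eqref{eq:SP} that we quote is the classical Theorem~\ref{teo:classical}. On the other hand, we do not recover the $C^\infty$ expansion and covering of \cite[Theorems 1.2 and 1.3]{Col}, which Theorem~\ref{teo:main} turns out not to need.

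\subsection{Ideas of the proof}
A function with $|f(x)-f(y)|\le C|x-y|^m$ on an $m$-rectifiable set, $m\ge2$, has null image \cite{Ferry,FFR}. When $n=4$, Theorem~\ref{teo:cleaning} gives exactly this situation, with $m=2$ on the lower strata and $m=3$ on the maximal one. The use of cleaning estimates comes from \cite{FRS}. The endpoint argument with $m=2$ comes from \cite[Section 6]{Col}, where i) is proved with a constant depending on the point.

\smallskip\noindent
For i), we write the free boundary as a graph $t=\tau(x)$, which is known to be Lipschitz \cite{Caf78}. The inequalities $\partial_{tt}u\ge-C$ and $D_x^2u\ge-C\partial_tu$ were proved in \cite[Propositions 3.4 and 3.7]{FRS}. We observe that the same maximum principle arguments bound the full space-time Hessian from below by $-C\partial_tu$, and that this makes $\tau$ semiconcave. Then i) follows at once, in all strata.

\smallskip\noindent
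For ii), the model is the fact that the values of a $C^{2,1}$ function at two critical points $x_0,x_1$ differ by $O(|x_1-x_0|^3)$. The following expansion plays the role of $C^{2,1}$ regularity.

\begin{teo}\label{teo:expansion}
Let $u$ be a bounded solution of \eqref{eq:SP}. Choose coordinates so that a given point of $\Sigma_{n-1}$ is the origin and has blow-up $p_2=\frac12x_n^2$. Then there are $M\ge1$ and caloric polynomials
\begin{equation}\label{eq:P}
P^\pm(x,t)=x_n\big(A^\pm(x')+b^\pm x_n^2\pm a^\pm t\big),
\end{equation}
where $A^\pm$ are quadratic forms, $b^\pm\in\R$ and $a^\pm\ge1/M$, such that
\[
\Big(r^{-n}\int_{B_r\cap\{\pm x_n>0\}}|u-p_2-P^\pm|^2(x,-r^2)\,dx\Big)^{1/2}\le Mr^4\qquad\forall r<1/M.
\]
\end{teo}

We bound $u-p_2$ by $r^3$, and then the remainder $u-p_2-P^\pm$ by $r^{3+\beta}$ and by $r^4$. The first two bounds are known from \cite{Col}. All three are proved here by Gaussian energy estimates, without barriers.

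The cubic bound is a frequency gap, as in \cite{FraSav} and \cite[Section 3]{Col}. We obtain it by averaging in the tangential variables and differentiating the resulting ODE three times.

The bound $r^{3+\beta}$ comes from a \L ojasiewicz inequality at a fixed time. It replaces the epiperimetric inequality of \cite[Section 4]{Col}, and it is proved by compactness from similar energy identities. Related results are in \cite{Shi,CSV,SaYu,CarVel}. The simplification is that the trace on $\{x_n=0\}$ is nonnegative, so that a single cubic test function forces it to vanish in the limit. Pairing with a cubic solution in this way goes back to \cite{FRS20}.

For the bound $r^4$ we subtract the simplest of the two-sided Ans\"atze of \cite{FRS} and estimate finitely many Hermite coefficients. The resonant ones receive no forcing of order four, by parity.

Finally, we mention that the thin Stefan problem is treated in \cite{CCT} along the lines of \cite{FRS,Col}. There, too, singular points are viewed as critical points of the melting time.

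\subsection{Structure of the paper}
Section~\ref{sec:notation} collects notation and standard facts. The semiconcavity of $\tau$ is proved in Section~\ref{sec:semiconcave}, the cubic bound in Section~\ref{sec:gap}, and Theorem~\ref{teo:expansion} in Section~\ref{sec:expansion}. Sections~\ref{sec:cleaning} and~\ref{sec:main} contain the proofs of Theorems~\ref{teo:cleaning} and~\ref{teo:main}.

\section{Notation and classical facts}\label{sec:notation}
Let $n\ge2$. We write $x=(x',x_n)$, $\Heat=\Delta-\partial_t$, $Q_r=B_r\times(-r^2,r^2)$ and $a_\pm=\max\{\pm a,0\}$. The operators $\nabla$ and $D^2$ act in space. Constants $C,c>0$ may depend on $u$ and on the point under study. The following statement is also recalled in \cite[Section 3]{FRS}.

\begin{teo}[\cite{Caf77,KN,Blanchet}]\label{teo:classical}
If $u$ is a bounded solution of \eqref{eq:SP}, then $D^2u$ and $\partial_tu$ are locally bounded, and each free boundary point is regular or singular. Near a regular point, the time slices of the free boundary are $C^\infty$ hypersurfaces. At a singular point $(x_0,t_0)$,
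\begin{equation}\label{eq:blowup}
r^{-2}u(x_0+rx,t_0+r^2t)\to p_{2,x_0,t_0}(x)=\tfrac12x\cdot Ax\qquad\text{as }r\to0,
\end{equation}
locally uniformly in $\R^{n+1}$, where $A\ge0$ and $\tr A=1$.
\end{teo}

In Sections~\ref{sec:semiconcave}--\ref{sec:expansion} we translate and rescale so that the origin is a free boundary point and $u$ is a solution in $Q_4$, with $D^2u$ and $\partial_tu$ bounded.

Let $G(y)=(4\pi)^{-n/2}e^{-|y|^2/4}$. We use the measure $d\gamma=G\,dy$ on $\R^n$ and the measure $d\sigma=G\,dy'$ on $\Pi\coloneqq\{y_n=0\}$. The norm and the scalar product of $L^2(\gamma)$ are $\|\cdot\|$ and $\ip\cdot\cdot$. For $\lambda\in\R$ we set
\[
\cL_\lambda=\Delta-\frac y2\cdot\nabla+\frac\lambda2,\qquad
W_\lambda(f,\phi)=\ip{\nabla f}{\nabla\phi}-\frac\lambda2\ip f\phi,\qquad W_\lambda(f)=W_\lambda(f,f).
\]
Thus $W_\lambda(f,\phi)=-\ip{\cL_\lambda f}\phi$ for regular $f$. The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact, and the trace $H^1(\gamma)\to L^2(\sigma)$ is continuous. The Hermite polynomials $h_J$, $J\in\N^n$, form an orthogonal basis of $L^2(\gamma)$. They solve $\cL_{|J|}h_J=0$, and $h_J$ has the parity of $J_i$ in the variable $y_i$.

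A \emph{mode of degree $k$} is a function $\phi=h_J\chi_{\{\pm y_n>0\}}$ with $|J|=k$ and $J_n$ odd. By odd reflection, the modes are also an orthogonal basis of $L^2(\gamma)$. They satisfy $|\phi|\le C|y_n|(1+|y|)^{k-1}$. If $\nu$ is the inner normal of the half-space carrying $\phi$, integration by parts gives
\begin{equation}\label{eq:green}
W_\lambda(f,\phi)=\frac{k-\lambda}2\ip f\phi-\int_\Pi f\,\partial_\nu\phi\,d\sigma\qquad\forall f\in H^1(\gamma).
\end{equation}
We denote by $\cP$ the span of the modes of degree $3$. By \eqref{eq:green},
\begin{equation}\label{eq:kernel}
W_3(P,f)=0\qquad\text{if $P\in\cP$ and $f\in H^1(\gamma)$ vanishes on }\Pi.
\end{equation}
Finally, there are finitely many modes $\phi_1,\dots,\phi_I$ such that
\begin{equation}\label{eq:finite}
4\|f\|^2\le\|\nabla f\|^2+C\sum_{i=1}^I\ip f{\phi_i}^2\qquad\forall f\in H^1(\gamma).
\end{equation}
Otherwise there would be $f_j$ with $\|f_j\|=1$, $\|\nabla f_j\|\le2$ and $\ip{f_j}\phi\to0$ for every mode $\phi$, which contradicts the compactness of the embedding.

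\section{Semiconcavity of the melting time}\label{sec:semiconcave}
This section is devoted to the following statement.

\begin{prop}\label{prop:semiconcave}
There are $C,\rho>0$ such that
\begin{equation}\label{eq:gradient}
|\nabla u|\le C\partial_tu\qquad\text{a.e. in }Q_1,
\end{equation}
and $\{u>0\}=\{t>\tau(x)\}$ in $B_\rho\times(-1,1)$, where $\tau$ is Lipschitz and $\tau-C|x|^2$ is concave.
\end{prop}

We need two lemmas. The first uses the barrier of \cite[Proposition 3.7]{FRS}, and the second is a classical energy estimate (compare \cite{FK}).

\begin{lem}\label{lem:comparison}
Let $w\in C(Q_3)\cap L^2(Q_3)$ satisfy $\Heat w\le0$ in $\{u>0\}$ and $w\ge0$ on $\{u=0\}$. Then
\[
w\ge-C\|w\|_{L^2(Q_3)}\,\partial_tu\qquad\text{in }Q_1\cap\{u>0\},
\]
with $C$ independent of $w$.
\end{lem}
\begin{proof}
The function $w_-$ is subcaloric in $Q_3$, so $\sup_{Q_2}w_-\le C\|w\|_{L^2(Q_3)}$. It is therefore enough to show that $w\ge-1$ in $Q_2$ implies $w\ge-C_0\partial_tu$ in $Q_1\cap\{u>0\}$.

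Let $\kappa=4n+2$. Since $\partial_tu$ is continuous and positive on the compact set $\overline{Q_2}\cap\{\kappa u\ge1\}$, there is $C_0$ with $\kappa u\le1+C_0\partial_tu$ in $\overline{Q_2}\cap\{u>0\}$. Given $(x_0,t_0)\in Q_1\cap\{u>0\}$, consider
\[
\psi=w+C_0\partial_tu-\kappa u+2(|x-x_0|^2+t_0-t)\qquad\text{in }\{u>0\}\cap\big(B_1(x_0)\times(t_0-1,t_0]\big).
\]
Then $\Heat\psi\le0$. On the parabolic boundary of the cylinder $\psi\ge-1-1+2=0$, and at the free boundary $\liminf\psi\ge0$. The minimum principle gives $\psi(x_0,t_0)\ge0$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:H2}
All second derivatives of $u$ in the variables $(x,t)$ belong to $L^2_{\rm loc}(Q_4)$.
\end{lem}
\begin{proof}
For $h>0$ the functions $\theta=h^{-1}(u(\cdot,\cdot+h)-u)$ are nonnegative and uniformly bounded, and
\[
\Heat\theta=h^{-1}\chi_{\{u=0<u(\cdot,\cdot+h)\}}.
\]
Almost everywhere on $\{u=0\}$ we have $\partial_tu=0$, hence $\partial_t\theta\ge0$. Thus $\theta\,\Heat\theta\ge0$ and $\partial_t\theta\,\Heat\theta\ge0$ almost everywhere. Integrating these inequalities against $\eta^2$, with $\eta\in C_c^\infty(Q_4)$ and $h$ small, we get
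\[
\int\eta^2|\nabla\theta|^2\le C\int(|\nabla\eta|^2+|\eta\partial_t\eta|)\theta^2,\qquad
\int\eta^2|\partial_t\theta|^2\le C\int(|\nabla\eta|^2+|\eta\partial_t\eta|)|\nabla\theta|^2.
\]
Letting $h\to0$ shows that $\nabla\partial_tu,\partial_{tt}u\in L^2_{\rm loc}$. The spatial Hessian is bounded by assumption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:semiconcave}]
Lemma~\ref{lem:comparison} applied to $w=\pm\partial_iu$ gives \eqref{eq:gradient}. It also applies to
\[
w=h^{-2}\big(u(\cdot+h\xi)+u(\cdot-h\xi)-2u\big),\qquad\xi\in\R^{n+1},
\]
because $\Heat u\le1$ with equality in $\{u>0\}$. By Lemma~\ref{lem:H2}, $\|w\|_{L^2(Q_3)}\le C|\xi|^2$ for small $h$. Letting $h\to0$,
\begin{equation}\label{eq:hessian}
\partial_{\xi\xi}u\ge-C|\xi|^2\partial_tu\qquad\text{in }Q_1\cap\{u>0\}.
\end{equation}

By \eqref{eq:gradient}, in $Q_1$ we have $u(x,t)\le u(\bar x,\bar t)$ whenever $\bar t-t\ge C|\bar x-x|$. Since the origin is a free boundary point, $u=0$ for $t\le-C|x|$ and $u>0$ for $t>C|x|$. Hence, if $\rho$ and $\ell>0$ are small, the equation $u(x,\tau_\ell(x))=\ell$ defines a smooth function $\tau_\ell\colon B_\rho\to(-\frac12,\frac12)$. Differentiating it in a unit direction $e$ and setting $\xi=(e,\partial_e\tau_\ell)$, we find
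\[
|\partial_e\tau_\ell|=\frac{|\partial_eu|}{\partial_tu}\le C,\qquad\partial_{ee}\tau_\ell=-\frac{\partial_{\xi\xi}u}{\partial_tu}\le C,
\]
by \eqref{eq:gradient} and \eqref{eq:hessian}. These bounds are independent of $\ell$, and $\tau_\ell$ decreases to $\tau(x)\coloneqq\max\{t:u(x,t)=0\}$ as $\ell\to0$.
\end{proof}

\section{Frequency gap in the maximal stratum}\label{sec:gap}
In this section and the next, the origin belongs to $\Sigma_{n-1}$ and has blow-up $p_2=\frac12x_n^2$. Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. For $s>0$ we always write $r=e^{-s/2}$, and we define
\[
U(y,s)=r^{-2}\big(\zeta u+(1-\zeta)p_2\big)(ry,-r^2),\qquad V=U-p_2,\qquad\chi=\chi_{\{U=0\}}.
\]
Statements concern large $s$, and $\Oi$ denotes a quantity which is $O(r^k)$ for every $k$.

Since $u(0,t)=|\nabla u(0,t)|=0$ for $t\le0$, we have $|D^2V|\le C$ and $|V|+|\nabla V|+|\partial_sV|\le C(1+|y|)^2$. By \eqref{eq:blowup} and interpolation, $V\to0$ locally in $C^1$ and in $H^1(\gamma)$ as $s\to\infty$. Equation \eqref{eq:SP} becomes
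\begin{equation}\label{eq:V}
\partial_sV=\cL_2V+\chi+g,\qquad\|g\|=\Oi,
\end{equation}
because the cutoff error $g$ is bounded and vanishes for $|y|<1/r$. Moreover $V=U\ge0$ on $\Pi$, while $V=-p_2$ and $\partial_sV=0$ almost everywhere on $\{U=0\}$. Set
\[
H=\|V\|^2,\qquad D=W_2(V),\qquad W=W_3(V)=D-\tfrac12H,\qquad E=\ip\chi{p_2},\qquad F=\partial_sV+\tfrac12V.
\]
The goal of this section is the following.

\begin{prop}\label{prop:gap}
We have $W\ge-\Oi$ and $\|V\|\le Cr$.
\end{prop}

We first derive the monotonicity formulas that we need. They are of the type introduced in \cite{Weiss,Poon,Monneau} and applied to $u-p_2$ in \cite{FRS}. The functions $H$ and $D$ are locally absolutely continuous. Testing \eqref{eq:V} with $V$ and with $\partial_sV$ gives, for almost every $s$,
\begin{equation}\label{eq:HD}
\tfrac12H'=\ip V{\partial_sV}=-D-E+\Oi,\qquad D'=-2\|\partial_sV\|^2+\Oi.
\end{equation}
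Since $H$ and $D$ tend to $0$, integration over $(s,\infty)$ yields
\begin{equation}\label{eq:DE}
D\ge-\Oi,\qquad\int_s^\infty E\le\tfrac12H+\Oi.
\end{equation}
Expanding $\|F\|^2$, we also obtain from \eqref{eq:HD}
\begin{equation}\label{eq:weiss}
(e^sW)'=-e^s(2\|F\|^2+E)+\Oi,\qquad(e^sH)'=-2e^s(W+E)+\Oi.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
By the first identity in \eqref{eq:weiss}, $e^sW$ has a limit in $[-\infty,\infty)$. If the limit is nonnegative, then $W\ge-\Oi$, and the second identity shows that $e^sH$ is bounded, as required. We therefore suppose that $W\le-cr^2$ for large $s$, and seek a contradiction.

\step1 We extract a homogeneous limit. By \eqref{eq:DE}, $H=2(D-W)\ge cr^2$, and $N\coloneqq D/H$ satisfies $-\Oi\le N<\frac12$. From \eqref{eq:HD},
\[
N'=-\frac2H\big(\|\partial_sV+NV\|^2+NE\big)+\Oi\le-\frac2H\|\partial_sV+NV\|^2+\Oi.
\]
Hence $N$ has a limit $N_\infty\in[0,\frac12]$, and $N\ge N_\infty-\Oi$. If $N_\infty=\frac12$, then $W=(N-\frac12)H\ge-\Oi$, contrary to our assumption. Thus $\lambda\coloneqq2+2N_\infty\in[2,3)$.

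The same inequality provides $s_j\to\infty$ along which $\|\partial_sV+NV\|/\|V\|\to0$. Since $\|\nabla V\|^2=(1+N)\|V\|^2$, along a subsequence $V/\|V\|\to\bar V$ weakly in $H^1(\gamma)$ and strongly in $L^2(\gamma)$. Passing to the limit in \eqref{eq:V},
\[
\|\bar V\|=1,\qquad\bar V\ge0\ \text{ on }\Pi,\qquad\cL_\lambda\bar V=-\mu,
\]
where $\mu$ is the limit of $\chi/\|V\|$. This is a nonnegative measure, and it is supported in $\Pi$ because $U\to p_2$ locally uniformly.

\step2 We show that $\mu=0$. For $z\ge0$ let
\[
f(z)=\int_{\R^{n-1}}\big(\bar V(y',z)+\bar V(y',-z)\big)e^{-|y'|^2/4}\,dy',
\]
so that $\int_0^\infty f^2e^{-z^2/4}dz<\infty$. We test the equation of $\bar V$ with even functions of $y_n$, multiplied by cutoffs in $y'$ increasing to $1$. This gives
\[
f''=\frac z2f'-\frac\lambda2f\quad\text{for }z>0,\qquad f(0)\ge0,\qquad f'(0)=-\int e^{-|y'|^2/4}\,d\mu.
\]
Differentiating, $f^{(i+2)}=\frac z2f^{(i+1)}-\frac{\lambda-i}2f^{(i)}$ for all $i\ge0$. Hence $Z\coloneqq f'''$ satisfies
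\[
Z(0)=-\frac{\lambda-1}2f'(0),\qquad Z'(0)=\frac{\lambda(\lambda-2)}4f(0)\ge0,\qquad(e^{-z^2/4}Z')'=\frac{3-\lambda}2e^{-z^2/4}Z.
\]
If $\mu\ne0$, then $Z(0)>0$. As long as $Z>0$, the function $e^{-z^2/4}Z'$ is strictly increasing, hence positive. So $Z$ stays positive and $Z'\ge ce^{z^2/4}$ for $z\ge1$. Then $f\ge e^{z^2/5}$ for large $z$, which contradicts the integrability of $f^2e^{-z^2/4}$.

Thus $\cL_\lambda\bar V=0$ in $\R^n$. This forces $\lambda=2$ and $\bar V=y\cdot Sy-2\tr S$ for a symmetric matrix $S\ne0$.

\step3 For a unit vector $\xi$, the polynomial $\psi=p_2-\frac12(\xi\cdot y)^2$ satisfies $\cL_2\psi=0$ and $\psi\le p_2$. Therefore
\[
\ip V\psi'=\ip{\chi+g}\psi\le E+\Oi.
\]
Integrating over $(s,\infty)$ and using \eqref{eq:DE}, we get $\ip V\psi\ge-\frac12\|V\|^2-\Oi$. Dividing by $\|V\|$ and letting $s=s_j\to\infty$,
\[
0\le\ip{\bar V}\psi=4(S_{nn}-\xi\cdot S\xi).
\]
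So $S_{nn}$ is the largest eigenvalue of $S$. Since $\bar V\ge0$ on $\Pi$, we have $\tr S\le0$ and $S_{ii}\ge0$ for $i<n$. As $S_{nn}\ge S_{11}\ge0$, all diagonal entries vanish. Then $S\le0$ and $\tr S=0$, so $S=0$, a contradiction.
\end{proof}

\section{Fourth-order expansion in the maximal stratum}\label{sec:expansion}
We now prove Theorem~\ref{teo:expansion}, keeping the notation of Section~\ref{sec:gap}.

\subsection{A \L ojasiewicz inequality}
The dissipation in \eqref{eq:weiss} controls both the energy and the distance from $\cP$.

\begin{prop}\label{prop:loj}
Let $\delta\coloneqq(\|F\|^2+E+r^{5/2})^{1/2}$. For almost every large $s$,
\[
W\le C\delta^2\qquad\text{and}\qquad\dist_{L^2(\gamma)}(V,\cP)\le C\delta.
\]
\end{prop}
\begin{proof}
Write $V=P+w$, where $P$ is the orthogonal projection of $V$ onto $\cP$. By Proposition~\ref{prop:gap}, $\|P\|+\|w\|\le Cr$. Equation \eqref{eq:V} reads
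\begin{equation}\label{eq:static}
W_3(V,\phi)=\ip{\chi+g-F}\phi\qquad\forall\phi\in H^1(\gamma).
\end{equation}

\step1 By \eqref{eq:kernel}, $W_3(V-w)=W_3(P)=0$. Expanding this and using \eqref{eq:static},
\[
W+W_3(w)=2W_3(V,w)=2\ip{\chi+g-F}w.
\]
On $\{U=0\}$ we have $w=-p_2-P$, and Young's inequality with exponents $\frac53,\frac52$ gives
\[
|P|\le Cr|y_n|(1+|y|)^2\le p_2+Cr^{5/2}(1+|y|)^5|y_n|^{-1/2}.
\]
Hence $\ip\chi w\le Cr^{5/2}$, and so
\begin{equation}\label{eq:cacc}
W+\|\nabla w\|^2\le C(\|w\|^2+\delta^2).
\end{equation}
It remains to prove that $\|w\|\le C\delta$.

\step2 If this fails, then $\delta/\|w\|\to0$ along a sequence $s_j\to\infty$ at which \eqref{eq:static} holds. Since $W\ge-\Oi$, \eqref{eq:cacc} shows that $w/\|w\|$ is bounded in $H^1(\gamma)$. A subsequence converges, weakly in $H^1(\gamma)$ and strongly in $L^2(\gamma)$, to a function $\bar w$ with
\[
\|\bar w\|=1,\qquad\bar w\perp\cP,\qquad\bar w\ge0\ \text{ on }\Pi.
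\]
Let $\phi$ be a mode of degree $k$. Then $|\ip\chi\phi|\le(2E)^{1/2}\|\phi/y_n\|$, so \eqref{eq:kernel} and \eqref{eq:static} give $|W_3(w,\phi)|=|W_3(V,\phi)|\le C_\phi\delta$. In the limit, by \eqref{eq:green},
\[
\frac{k-3}2\ip{\bar w}\phi=\int_\Pi\bar w\,\partial_\nu\phi\,d\sigma.
\]
The mode $\phi=(y_n)_+(y_n^2-6)$ has $k=3$ and $\partial_\nu\phi=-6$. Thus $\int_\Pi\bar w\,d\sigma=0$, and so $\bar w=0$ on $\Pi$. The same identity now shows that $\bar w$ is orthogonal to every mode of degree $k\ne3$. Since also $\bar w\perp\cP$, we get $\bar w=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:rate}
There are $\beta\in(0,\frac14)$ and $P\in\cP$ such that $\|V-rP\|\le Cr^{1+\beta}$. On $\{\pm y_n>0\}$ we have $P=P^\pm(\cdot,-1)$, where $P^\pm$ are caloric polynomials of the form \eqref{eq:P} with
\begin{equation}\label{eq:signs}
a^\pm>0,\qquad A^+\le A^-.
\end{equation}
\end{lem}
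\begin{proof}
By \eqref{eq:weiss} and Proposition~\ref{prop:loj}, $(e^sW)'\le-c\,e^sW+Cr^{1/2}$. Hence $e^sW\le Cr^{2\beta}$ for some $\beta\in(0,\frac14)$. Integrating \eqref{eq:weiss} and using $W\ge-\Oi$, we obtain
\[
\int_s^{s+1}(\delta/r)^2\le Cr^{2\beta}.
\]
Since $\partial_s(V/r)=F/r$, summation over unit intervals shows that $V/r$ has a limit $P$ in $L^2(\gamma)$, with $\|V/r-P\|\le Cr^\beta$. The distance bound in Proposition~\ref{prop:loj} gives $P\in\cP$.

The Hermite polynomials of degree $3$ that are odd in $y_n$ are $y_n^3-6y_n$, $y_n(y_i^2-2)$ and $y_ny_iy_j$, with $i,j<n$ and $i\neq j$. So $P(x,t)\coloneqq(-t)^{3/2}P(x/\sqrt{-t})$ equals, on $\{\pm x_n>0\}$, a caloric polynomial $P^\pm$ of the form \eqref{eq:P}. In the original variables,
\[
v_\rho(x,t)\coloneqq\rho^{-3}(u-p_2)(\rho x,\rho^2t)\to P(x,t)\qquad\text{in }L^2_{\rm loc}(\R^n\times(-\infty,0))\text{ as }\rho\to0.
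\]
As $\Heat v_\rho\le0$, we have $\Heat P\le0$, that is, $\partial_nP^+\le\partial_nP^-$ on $\{x_n=0,\ t<0\}$. Letting $t\to0$ gives $A^+\le A^-$. Finally, by \eqref{eq:gradient} and the local $C^1$ convergence of $V$,
\[
\partial_tv_\rho\ge c\rho^{-1}|\partial_nu|(\rho x,\rho^2t)\to c|x_n|.
\]
Hence $\partial_tP\ge c|x_n|$, which means $a^\pm\ge c$.
\end{proof}

\subsection{Proof of the expansion}
Let $q^\pm(y)=A^\pm(y')+b^\pm y_n^2\mp a^\pm$, so that $P=y_nq^\pm$ on $\{\pm y_n>0\}$. We compare $U$ with
\[
U_0\coloneqq\tfrac12(y_n+rq^+)_+^2+\tfrac12(y_n+rq^-)_-^2,
\]
and we set $\chi_0=\chi_{\{U_0=0\}}$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
|U_0-p_2-rP|\le Cr^2(1+|y|)^4.
\end{equation}

Let $K_s=\{|y'|<s,\ |y_n|<s\}$. The integral of a polynomial outside $K_s$, with respect to $\gamma$ or $\sigma$, is $\Oi$. Inside $K_s$, the functions $y_n+rq^\pm$ are increasing in $y_n$ and vanish at points
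\[
z^\pm(y')=-rq^\pm(y',0)+O(r^3s^4).
\]
By \eqref{eq:signs}, $q^--q^+\ge a^++a^->0$ on $\Pi$. Hence, in $K_s$,
\begin{equation}\label{eq:layer}
\begin{gathered}
\{U_0=0\}=\{z^-\le y_n\le z^+\},\qquad z^+-z^-\ge cr,\qquad|z^\pm|\le Crs^2,\\
U_0\ge\tfrac14y_n^2\quad\text{if }|y_n|\ge r^{1/2}.
\end{gathered}
\end{equation}
In particular the two terms of $U_0$ have disjoint supports in $K_s$. Each term is locally $C^{1,1}$, and where it is positive its image under $\partial_s-\cL_2$ is $-1-\frac12r^2\cL_4\big((q^\pm)^2\big)$. Therefore $(\partial_s-\cL_2)U_0=-1+\chi_0+g_0$, where $\|g_0\|\le Cr^2$ and $g_0$ is even in $y'$. By \eqref{eq:V}, the difference $w\coloneqq U-U_0$ solves
\begin{equation}\label{eq:w}
\partial_sw=\cL_2w+\chi-\chi_0+g-g_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo:expansion}]
By \eqref{eq:taylor}, it suffices to prove $\|w\|\le Cr^2$ and to return to the variables $(x,t)$. Lemma~\ref{lem:rate} gives $\|w\|\le Cr^{1+\beta}$, and decreasing $\beta$ we may take it irrational. We claim that, if $1+\beta\le\alpha<2$ and $\alpha+\beta/2\ne2$, then
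\begin{equation}\label{eq:claim}
\|w\|\le Cr^\alpha\quad\Longrightarrow\quad\|w\|\le Cr^{\alpha'},\qquad\alpha'\coloneqq\min\{\alpha+\beta/2,2\}.
\end{equation}
Starting from $\alpha=1+\beta$, finitely many applications of \eqref{eq:claim} give the theorem. So assume $\|w\|\le Cr^\alpha$.

\step1 We prove two integral bounds. Set $\cD\coloneqq\ip{U_0}\chi+\ip U{\chi_0}\ge0$. Since $w(\chi-\chi_0)=-U_0\chi-U\chi_0$, testing \eqref{eq:w} with $w$ gives
\begin{equation}\label{eq:energy}
\tfrac12(\|w\|^2)'+\|\nabla w\|^2+\cD\le2\|w\|^2+Cr^4.
\end{equation}
Moreover $\operatorname{sign}(w)(\chi-\chi_0)=-|\chi-\chi_0|$. Testing \eqref{eq:w} with $w/\sqrt{w^2+\varepsilon^2}$ and letting $\varepsilon\to0$, we get
\[
\Big(\int|w|\,d\gamma\Big)'+\int|\chi-\chi_0|\,d\gamma\le\|w\|+Cr^2.
\]
Integrating both inequalities in $s$,
\begin{equation}\label{eq:averages}
\int_s^{s+1}\big(\|\nabla w\|^2+\cD\big)\le Cr^{2\alpha},\qquad\int_s^{s+1}\!\!\int|\chi-\chi_0|\,d\gamma\le Cr^\alpha.
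\end{equation}

\step2 Given a mode $\phi$ of degree $k$, we show that
\begin{equation}\label{eq:forcing}
f\coloneqq\int_\Pi w\,\partial_\nu\phi\,d\sigma+\ip{\chi-\chi_0+g}\phi\qquad\text{satisfies}\qquad\int_s^{s+1}|f|\le Cr^{\alpha+\beta/2}.
\end{equation}
The term with $g$ and the integrals outside $K_s$ are $\Oi$. In $K_s$ we have $|\partial_\nu\phi|\le Cs^k$ and $|\phi|\le Cs^k|y_n|$.

For $|y'|<s$ and $z^-\le z\le z^+$, \eqref{eq:layer} gives $w(y',z)=U(y',z)$, so
\[
|w(y',0)|\le U(y',z)+\int_{\{|y_n|\le Crs^2\}}|\partial_nw|\,dy_n.
\]
We average in $z$ and integrate in $\sigma$. Since $G(y',0)\le CG(y)$ for $|y_n|\le1$, the Cauchy--Schwarz inequality yields
\[
\int_{\Pi\cap K_s}|w|\,d\sigma\le Cr^{-1}\cD+Cr^{1/2}s\|\nabla w\|.
\]
Next, in $K_s\cap\{|y_n|\ge r^{1/2}\}$ we have $\chi_0=0$ and $|y_n|\le4r^{-1/2}U_0$. Thus
\[
\int_{K_s}|\chi-\chi_0||y_n|\,d\gamma\le r^{1/2}\int|\chi-\chi_0|\,d\gamma+4r^{-1/2}\cD.
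\]
By \eqref{eq:averages}, $\int_s^{s+1}|f|\le Cs^{k+1}(r^{2\alpha-1}+r^{\alpha+1/2})$. Both exponents are at least $\alpha+\beta$, so \eqref{eq:forcing} follows.

\step3 We show that $|\ip w\phi|\le C_\phi r^{\alpha'}$ for every mode $\phi$. By \eqref{eq:w} and \eqref{eq:green},
\[
\big(r^{2-k}\ip w\phi\big)'=r^{2-k}\big(f-\ip{g_0}\phi\big).
\]
The integral of $|f|+|\ip{g_0}\phi|$ over $(s,s+1)$ is at most $Cr^{\alpha'}$. We sum over unit intervals, distinguishing three cases.
\begin{itemize}
\item If $k\le3$, then $r^{2-k}\ip w\phi\to0$ because $\alpha>1$. We integrate over $(s,\infty)$ and use $\alpha'>k-2$.
\item If $k\ge5$, we integrate from a fixed initial time to $s$ and use $\alpha'<k-2$.
\item If $k=4$, then $\phi$ is odd in $y'$, since its degree in $y_n$ is odd. So $\ip{g_0}\phi=0$. Integrating from a fixed initial time and using \eqref{eq:forcing} with $\alpha+\beta/2\ne2$, we get $|\ip w\phi|\le C(r^2+r^{\alpha+\beta/2})$.
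\end{itemize}
In each case the bound follows.

\step4 By \eqref{eq:finite} and Step 3, $\|\nabla w\|^2\ge4\|w\|^2-Cr^{2\alpha'}$. Then \eqref{eq:energy} gives
\[
(\|w\|^2)'+4\|w\|^2\le Ce^{-\alpha's}.
\]
Since $\alpha'<4$, we conclude that $\|w\|^2\le Ce^{-\alpha's}=Cr^{2\alpha'}$. This proves \eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{teo:cleaning}}\label{sec:cleaning}
\begin{proof}[Proof of Theorem~\ref{teo:cleaning}]
Let $\cN$ be the cylinder given by Proposition~\ref{prop:semiconcave}, in which the free boundary is the graph of $\tau$ and $\tau-C_0|x|^2$ is concave.

\step1 Let $(x_0,t_0)\in\Sigma\cap\cN$. We claim that $\tau(x)\le t_0+C_0|x-x_0|^2$ for all $x$. If not, the concave function $\tau-C_0|\cdot-x_0|^2$, which equals $t_0$ at $x_0$, exceeds $t_0$ on some open ball. It is then at least $t_0$ on the convex hull of this ball and $x_0$, so $u(\cdot,t_0)$ vanishes there. By \eqref{eq:blowup}, the polynomial $p_{2,x_0,t_0}$ vanishes on an open cone, which is impossible. Applying the claim at each of two singular points gives i).

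\step2 The set $\Sigma_{n-1}\cap\cN$ is the union over $M\in\N$ of the sets of points at which Theorem~\ref{teo:expansion} holds with constant $M$. We split each of these into countably many sets of small diameter, depending on $M$ and $C_0$.

Let $z_0=(x_0,t_0)$ and $z_1=(x_1,t_1)$ be distinct points in one such set, and let $d=|x_1-x_0|$. By i), $|t_1-t_0|\le C_0d^2$. Write $\frac12(\nu_i\cdot x)^2$ for the blow-up at $z_i$, with $|\nu_i|=1$. Theorem~\ref{teo:expansion} is unchanged by reflection in $x_n$, so we may assume $\nu_0\cdot\nu_1\ge0$. We also take $z_0=0$ and $\nu_0=e_n$.

Let $R_i^\pm$ be the polynomials $p_2+P^\pm$ centred at $z_i$, which approximate $u$ on $\{\pm\nu_i\cdot(x-x_i)>0\}$. They all satisfy $\Heat R_i^\pm=1$. Set
\[
r=d\max\{10,\sqrt{2C_0}\},\qquad\nu=\frac{\nu_0+\nu_1}{|\nu_0+\nu_1|},\qquad B^\pm=B_{r/10}(\pm r\nu/2).
\]
Then $r_i\coloneqq\sqrt{t_i+r^2}\in[r/\sqrt2,2r]$, and $2r<1/M$ if the diameter is small enough. For $i=0,1$, the ball $B^\pm$ lies in $B_{r_i}(x_i)\cap\{\pm\nu_i\cdot(x-x_i)>0\}$. Using Theorem~\ref{teo:expansion} at $z_i$ with radius $r_i$, we obtain
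\[
\Big(r^{-n}\int_{B^\pm}|R_0^\pm-R_1^\pm|^2(x,-r^2)\,dx\Big)^{1/2}\le CMr^4.
\]
The differences $R_0^\pm-R_1^\pm$ are caloric polynomials of parabolic degree at most $3$. Such a polynomial is determined by its values on a ball at one time. By scaling and the equivalence of norms in finite dimension,
\[
|\nabla(R_0^\pm-R_1^\pm)(z_1)|\le Cd^3,\qquad|D^2(R_0^\pm-R_1^\pm)(z_1)|\le Cd^2,
\]
where $C$ depends only on $n$, $M$ and $C_0$.

Now $R_1^+-R_1^-$ is parabolically $3$-homogeneous about $z_1$, so its first and second spatial derivatives vanish at $z_1$. Hence $\Phi\coloneqq\partial_n(R_0^+-R_0^-)$ satisfies $|\Phi(z_1)|\le Cd^3$ and $|\nabla\Phi(z_1)|\le Cd^2$. By \eqref{eq:P}, $\Phi$ is the sum of $(a^++a^-)t$ and a quadratic form in $x$. Euler's identity gives
\[
(a^++a^-)|t_1|=\big|\Phi(z_1)-\tfrac12x_1\cdot\nabla\Phi(z_1)\big|\le Cd^3.
\]
Since $a^\pm\ge1/M$, this proves ii).
\end{proof}

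\section{Proof of Theorem~\ref{teo:main}}\label{sec:main}
The last ingredient is a version of Ferry's lemma (see \cite{Ferry} and \cite[Lemma A.3]{FFR}), whose proof we include.

\begin{lem}\label{lem:sard}
Let $X\subset\R^n$, let $2\le m\le n$ be an integer, and let $f\colon X\to\R$ satisfy $|f(x)-f(y)|\le C|x-y|^m$. Suppose that for each $x\in X$ there is a subspace $L_x$ of dimension at most $m$ such that $\dist(y-x,L_x)=o(|y-x|)$ as $y\to x$ in $X$. Then $\cH^1(f(X))=0$.
\end{lem}
\begin{proof}
Fix a countable dense family of $m$-dimensional subspaces. For each $x\in X$ there are $L$ in this family and $j\in\N$ such that $\dist(y-x,L)\le\frac12|y-x|$ for all $y\in X\cap B_{1/j}(x)$. We group the points according to $(L,j)$ and cut each group into countably many pieces of diameter less than $1/j$. On each piece, the orthogonal projection onto $L$ has a Lipschitz inverse. We may thus assume $X\subset[0,1]^m$ and, extending $f$ by continuity, that $X$ is compact.

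Fix an integer $N\ge1$. Call a dyadic cube $Q\subset[0,1]^m$ \emph{full} if each of the $N^m$ equal subcubes of $Q$ meets $X$. In a full cube of side $\ell$, any two points of $X$ are joined by a chain in $X$ of at most $mN+1$ steps, each of length at most $2\sqrt m\,\ell/N$. Therefore
\[
\diam f(X\cap Q)\le CN(\ell/N)^m=CN^{1-m}|Q|.
\]
By the Lebesgue density theorem, the maximal full cubes cover $X$ up to a null set $X_0$. Since $\diam f(X\cap Q)\le C|Q|$ for every cube $Q$, we have $\cH^1(f(X_0))=0$. The maximal full cubes do not overlap, so $\cH^1(f(X))\le CN^{1-m}$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Countably many neighbourhoods $\cN$ as in Theorem~\ref{teo:cleaning} cover $\Sigma$, so it is enough to consider one of them. By i), $\Sigma\cap\cN$ is the graph of a function $\tau$ over a set $X\subset\R^4$, and $|\tau(x)-\tau(y)|\le C|x-y|^2$.

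Let $x\in X$, and let $x_j\to x$ in $X\setminus\{x\}$ with $(x_j-x)/|x_j-x|\to\xi$. Since $u(x_j,\tau(x_j))=0$ and $|\tau(x_j)-\tau(x)|\le C|x_j-x|^2$, applying \eqref{eq:blowup} with $r=|x_j-x|$ gives $p_{2,x,\tau(x)}(\xi)=0$. So the tangency condition of Lemma~\ref{lem:sard} holds with $L_x=\{p_{2,x,\tau(x)}=0\}$.

On the part of $X$ corresponding to $\Sigma_0\cup\Sigma_1\cup\Sigma_2$, we apply Lemma~\ref{lem:sard} to $\tau$ with $m=2$. On each of the countably many pieces of $\Sigma_3$ given by ii), we apply it with $m=3$. Hence $\cH^1(\tau(X))=0$, and so $\cH^1(\cS)=0$. At a time $t\notin\cS$ all free boundary points are regular, and the last assertion follows from Theorem~\ref{teo:classical}.
\end{proof}

\end{document}
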